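\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\one{\mathbf 1}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cI{\mathcal I}
\newcommand\rng{\operatorname{rng}}
\newcommand\tr{\operatorname{tr}}

\newtheorem*{main}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Transformations on the $n$-dimensional subspaces of a Hilbert space
preserving a single function of the principal angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moln\'ar extended Wigner's theorem to maps on the $n$-dimensional subspaces of
a Hilbert space which preserve all principal angles. It is now known that
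preserving one Schatten distance is enough. We show that one may instead take
any continuous function of the principal angles which tells equal subspaces
from distinct ones. No surjectivity is assumed. The only exceptions are the
functions of the product of the cosines, and for these exactly one further
family of maps appears, given by the Pl\"ucker embedding. In particular, we
determine the not necessarily surjective isometries of real and complex
Grassmann spaces for every unitarily invariant norm.
\end{abstract}

\section{Introduction and statement of the main result}

Throughout, $H$ and $K$ are Hilbert spaces, both real or both complex, and
$n\in\N$. We write $P_n(H)$ for the set of orthogonal projections of rank $n$
on $H$, and we identify a projection $P$ with its range $\rng P$ when this is
convenient. Put
\[
\Delta=\{\theta\in\R^n : \pi/2\ge\theta_1\ge\dots\ge\theta_n\ge0\}.
\]
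The system of principal angles between $P,Q\in P_n(H)$ is the point
$\angle(P,Q)=\theta\in\Delta$ for which $\cos^2\theta_1,\dots,\cos^2\theta_n$
are the eigenvalues of $QPQ$ on $\rng Q$. The nonzero singular values of $P-Q$
are the nonzero numbers $\sin\theta_i$, each taken twice.

For $n=1$, Wigner's theorem says that a map preserving the angle has the form
$P\mapsto VPV^*$ with a linear or conjugate-linear isometry $V$. Moln\'ar
\cite{Mol1} proved the same for maps on $P_n(H)$ preserving $\angle(P,Q)$,
unless $\dim H=2n>2$. In that case the only further possibility is composition
with $P\mapsto I-P$ \cite{Mol2}.

Later work has replaced the $n$ angles by one particular number computed from
them. Geh\'er \cite{Geh} did this for $\tr PQ=\sum_i\cos^2\theta_i$. Surjective
maps preserving $\|P-Q\|=\sin\theta_1$ were described by Botelho, Jamison and
Moln\'ar \cite{BJM} and by Geh\'er and \v Semrl \cite{GS1}. Surjective maps
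preserving $\sum_i\sin^p\theta_i$ were described by Qian, Shen, Shi, Wu and Yuan
\cite{QSSWY}. The strongest result of this kind that we know is due to Plevnik
and Rani \cite{PR}: on a complex Hilbert space, Moln\'ar's conclusion holds for
every map, surjective or not, which preserves the Schatten distance
$\|P-Q\|_p$ for one $p\in(0,\infty]$. Their proof rests on metric
characterizations of orthogonality and of the relation $R\le P+Q$, and these
depend on the value of $p$.

We shall show that the formula for the preserved number is almost irrelevant.
Call a function $f:\Delta\to\R$ \emph{separating} if, for every sequence
$(\theta^k)$ in $\Delta$,
\[
f(\theta^k)\to f(0)\quad\Longleftrightarrow\quad\theta^k\to0 .
\]
A continuous $f$ is separating exactly when $f(\theta)\ne f(0)$ for all
$\theta\neq0$. No monotonicity, convexity or smoothness is involved. All the
functions mentioned above are separating. More generally, if $\dim H\ge2n$,
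every unitarily invariant metric on $P_n(H)$ which induces the usual topology
is a separating function of the principal angles.

There is one obstruction. Let $\wedge^nH$ be the $n$th Hilbert exterior power
of $H$, with
$\la x_1\wedge\dots\wedge x_n,y_1\wedge\dots\wedge y_n\ra=\det[\la x_i,y_j\ra]$.
For $P\in P_n(H)$, let $\wedge^nP$ be the rank-one projection onto
$\wedge^n\rng P$. The cosine of the angle between $\wedge^nP$ and $\wedge^nQ$
is $\prod_i\cos\theta_i$. Adding a fixed orthogonal summand of rank $n-1$ to
$\wedge^nP$, we get a map between sets of rank-$n$ projections which preserves
this product, although it leaves at most one principal angle different from
zero. Our main result says that nothing else can happen.

\begin{main}
Let $f:\Delta\to\R$ be separating, and let $\phi:P_n(H)\to P_n(K)$ be any map
such that
\begin{equation}\label{E:f}
f\bigl(\angle(\phi(P),\phi(Q))\bigr)=f\bigl(\angle(P,Q)\bigr)
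\qquad(P,Q\in P_n(H)).
\end{equation}
If $\dim H\ge2n$, then one of the following holds.
\begin{enumerate}
\item[\rm(i)] There is a linear or conjugate-linear isometry $V:H\to K$ such
that
\[
\phi(P)=VPV^*\qquad(P\in P_n(H)).
\]
\item[\rm(ii)] We have $n>1$ and $\dim H=2n$, and there is a linear or
conjugate-linear isometry $V:H\to K$ such that
\[
\phi(P)=V(I-P)V^*\qquad(P\in P_n(H)).
\]
\item[\rm(iii)] We have $n>1$, the value $f(\theta)$ depends only on
$\prod_i\cos\theta_i$, and there are a linear or conjugate-linear isometry
$W:\wedge^nH\to K$ and a projection $R\in P_{n-1}(K)$ with $RW=0$ such that
\[
\phi(P)=R+W(\wedge^nP)W^*\qquad(P\in P_n(H)).
\]
\end{enumerate}
Conversely, each of {\rm(i)--(iii)} implies \eqref{E:f}. If $K=H$ and
$n\le\dim H<2n$, then \eqref{E:f} implies {\rm(i)}.
\end{main}

If $H$ is infinite dimensional, then $\dim\wedge^nH=\dim H$, so (iii) does occur
for maps of $P_n(H)$ into itself. It occurs, for instance, for the
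Fubini--Study distance $\arccos\prod_i\cos\theta_i$. It never occurs for a
distance coming from a norm.

\begin{corollary}
Let $g:[0,\infty)^n\to\R$ be continuous, positive outside the origin, and
positively homogeneous of degree one. Let
$f(\theta)=g(\sin\theta_1,\dots,\sin\theta_n)$ or $f(\theta)=g(\theta)$. If
$\dim H\ge n$, every map $\phi:P_n(H)\to P_n(H)$ satisfying \eqref{E:f} has the
form {\rm(i)} or {\rm(ii)}. In particular, this is true of every map which
preserves $|||P-Q|||$ for some unitarily invariant norm $|||\cdot|||$.
\end{corollary}

The Corollary contains the finite rank theorems of \cite{Mol1,Mol2,Geh,PR}. It
also covers the Ky Fan norms, the geodesic distance and all the angular metrics
of \cite{QZL}. The smallest principal angle, whose preservers were studied by
\v Semrl \cite{Sem}, is not separating for $n>1$, so that work is independent of
ours.

After the proof we give examples showing that neither the condition on $f$ nor
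the condition on the dimensions can be omitted. We end with a short supplement
on the infinite rank half of Moln\'ar's theorem: its surjectivity assumption
can be weakened, but not dropped.

\section{Proof}

The plan is as follows. We first show that $\phi$ does not increase the
geodesic distance in the mean. On the other hand, \eqref{E:f} provides a system
of angles for which no distance is decreased. Together these facts force $\phi$
to send a large family of geodesics to geodesics. We deduce that $\phi$
preserves the angles between subspaces which meet in dimension $n-1$, and we
then classify the maps with this property.

Until the case $\dim H\ge2n$ is finished, we assume that $\dim H\ge 2n$, that
$f$ is separating and that $\phi$ satisfies \eqref{E:f}. We may also enlarge
$K$ and take it infinite dimensional, because the ranges of $V$, $W$ and $R$ in
(i)--(iii) lie in the closed span of the ranges of the $\phi(P)$.

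We use Wigner's theorem in its nonsurjective form (see, e.g., \cite{Ratz}): if
$H_1,H_2$ are both real or both complex Hilbert spaces, every angle preserving
map $P_1(H_1)\to P_1(H_2)$ is induced by a linear or conjugate-linear isometry
$H_1\to H_2$.

We also need some classical facts about Grassmann manifolds; see
\cite[Chapter VII]{Bha} and \cite{Wong}. The Euclidean norm on $\R^n$ is
$|\cdot|$, the standard basis is $e_1,\dots,e_n$, and $\one=(1,\dots,1)$. A
\emph{frame} is an orthonormal system $u=(x_1,\dots,x_n,y_1,\dots,y_n)$. For
$\theta\in\R^n$, let $P_u(\theta)$ be the projection onto the span of the
vectors
\[
\cos\theta_i\,x_i+\sin\theta_i\,y_i\qquad(i=1,\dots,n).
\]
In a space of dimension at least $2n$ the following hold.

\begin{enumerate}
\item[(G1)] Every pair $P,Q$ of rank-$n$ projections can be written as
$P=P_u(0)$, $Q=P_u(\angle(P,Q))$. For $\theta\in\R^n$, the point
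$\angle(P_u(0),P_u(\theta))$ is the decreasing rearrangement of the numbers
$\operatorname{dist}(\theta_i,\pi\Z)$.

\item[(G2)] Let $\eta\in\R^n$ and let $\sigma$ be a signed permutation of the
coordinates. Then $P_u(\eta+\sigma\theta)=P_{u'}(\theta)$ for all $\theta$,
where the frame $u'$ is obtained from $u$ by an orthogonal $2n\times2n$ matrix
depending only on $\eta$ and $\sigma$.

\item[(G3)] In finite dimensions, the rank-$n$ projections form a compact
connected Riemannian manifold for the inner product $\frac12\tr AB$. Its
distance is
\[
d(P,Q)=|\angle(P,Q)|.
\]
Its geodesics are the curves $s\mapsto P_u(s\beta)$, $\beta\in\R^n$, which have
speed $|\beta|$. Its injectivity radius is $\pi/2$.
\end{enumerate}

Thus, if $d(P,Q)<\pi/2$, there is a unique geodesic $\Gamma(P,Q;\cdot)$ of speed
$d(P,Q)$ with values $P$ at $0$ and $Q$ at $1$, and $\Gamma$ is smooth in all
its variables. By (G1), the range of $\Gamma(P,Q;s)$ lies in $\rng P+\rng Q$.

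We use the same distance and the same geodesics in infinite dimensions, noting
that finitely many projections and geodesics always live in a finite
dimensional subspace. If $0<a<\pi/2$ and a curve $c:\R\to P_n(K)$ satisfies
\begin{equation}\label{E:local}
d(c(s),c(t))=a|s-t|\qquad(|s-t|\le1),
\end{equation}
then $c=\Gamma(c(0),c(1);\cdot)$. Indeed, on each interval of length one, $c$
agrees with the unique shortest geodesic between its endpoints, and geodesics
which agree on an interval coincide.

The first lemma extracts from \eqref{E:f} an upper and a lower estimate.

\begin{lemma}\label{L:sets}
The map $\phi$ is injective and uniformly continuous. Moreover:
\begin{enumerate}
\item[\rm(a)] There is a sequence $\theta^k\to0$ in $\Delta\setminus\{0\}$ such
that $\angle(P,Q)=\theta^k$ implies $d(\phi(P),\phi(Q))\le|\theta^k|$.
\item[\rm(b)] There is a compact set $C\subset\Delta\setminus\{0\}$ containing
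$e_1$ such that $\angle(P,Q)\in C$ implies $\angle(\phi(P),\phi(Q))\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ is separating, the sets
$O_k=\{\theta\in\Delta:|f(\theta)-f(0)|<1/k\}$ form a base of neighbourhoods of
$0$ in $\Delta$. By \eqref{E:f}, we have $\angle(P,Q)\in O_k$ if and only if
$\angle(\phi(P),\phi(Q))\in O_k$. This gives injectivity and uniform
continuity.

Call $S\subset\Delta$ \emph{preserved} if $\angle(P,Q)\in S$ implies
$\angle(\phi(P),\phi(Q))\in S$. The closure of a preserved set is preserved:
write a given pair as $P_u(0),P_u(\theta)$, approximate $\theta$ by points of
$S$, and use the continuity of $\phi$. Hence the closures of $O_k$ and of
$\Delta\setminus O_k$ are preserved. For (a), take a point $\theta^k$ of maximal
norm in $\overline{O_k}$. For (b), take $C=\overline{\Delta\setminus O_k}$ with
$k$ so large that $e_1\notin O_k$.
\end{proof}

When $\dim H=2n$, the frames of $H$ are its orthonormal bases. We identify them
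with the elements of the unitary (or orthogonal) group $G$ of $H$, and write
$du$ for the Haar probability measure. The substitutions $u\mapsto u'$ of (G2)
preserve this measure. The averages in the next lemma are akin to the
approximate energies of Korevaar and Schoen \cite{KS}.

\begin{lemma}\label{L:mean}
If $\dim H=2n$, then
\[
\int d\bigl(\phi(P_u(0)),\phi(P_u(\theta))\bigr)^2\,du\le|\theta|^2
\qquad(\theta\in\R^n).
\]
\end{lemma}

\begin{proof}
For a continuous map $\psi$ from $P_n(H)$ into a metric space, put
\[
N_\psi(\theta)=\Bigl(\int\operatorname{dist}
\bigl(\psi(P_u(0)),\psi(P_u(\theta))\bigr)^2\,du\Bigr)^{1/2}.
\]
By (G2) and Minkowski's inequality, $N_\psi$ is subadditive. In particular,
\begin{equation}\label{E:sub}
N_\psi(\theta)\le jN_\psi(\theta/j)\qquad(j\in\N).
\end{equation}

Suppose first that $\psi$ is a smooth map into a real Hilbert space. The
quadratic form
\[
\theta\mapsto\int\Bigl\|\frac{d}{ds}\Big|_{s=0}\psi(P_u(s\theta))\Bigr\|^2du
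\]
is invariant under signed permutations by (G2). It therefore equals
$c_\psi^2|\theta|^2$ for some $c_\psi\ge0$. Taylor's formula gives
$N_\psi(\theta)=c_\psi|\theta|+O(|\theta|^2)$. Letting $j\to\infty$ in
\eqref{E:sub}, we get $N_\psi(\theta)\le c_\psi|\theta|$ for all $\theta$.

Now let $\psi=\phi/\sqrt2$, regarded as a continuous map into the real Hilbert
space of self-adjoint Hilbert--Schmidt operators on $K$. If
$\beta=\angle(\phi(P),\phi(Q))$, then
\begin{equation}\label{E:chord}
\|\psi(P)-\psi(Q)\|^2=\sum_i\sin^2\beta_i\le|\beta|^2 .
\end{equation}
Hence $N_\psi(\theta^k)\le|\theta^k|$ by Lemma~\ref{L:sets}(a). For a smooth
probability density $\rho$ on $G$, define
\[
\psi_\rho(P)=\int_G\rho(U)\psi(U^*PU)\,dU .
\]
This map is smooth, since for a fixed $P_0$ the expression
$\psi_\rho(SP_0S^*)=\int\rho(SU)\psi(U^*P_0U)\,dU$ is smooth in $S\in G$.
Minkowski's inequality and the invariance of $du$ give
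$N_{\psi_\rho}\le N_\psi$. Evaluating at $\theta^k\to0$, we find
$c_{\psi_\rho}\le1$. Thus $N_{\psi_\rho}(\theta)\le|\theta|$ for all $\theta$.
As the support of $\rho$ shrinks to the identity, $\psi_\rho\to\psi$ uniformly.
Therefore $N_\psi(\theta)\le|\theta|$.

Finally, regard $\phi$ as a map into $(P_n(K),d)$ and fix $\theta$. By uniform
continuity and the equality in \eqref{E:chord}, we have
$N_\phi(\theta/j)\le(1+o(1))N_\psi(\theta/j)$ as $j\to\infty$. So \eqref{E:sub}
yields $N_\phi(\theta)\le(1+o(1))|\theta|$, which proves the lemma.
\end{proof}

With $C$ as in Lemma~\ref{L:sets}(b), put
\[
a=\min_{\theta\in C}|\theta|\in(0,1],\qquad C_0=\{\alpha\in C:|\alpha|=a\}.
\]

\begin{lemma}\label{L:geod}
For every $\alpha\in C_0$ and every frame $u$ in $H$, there are $\beta\in C_0$
and a frame $v$ in $K$ such that
\[
\phi(P_u(s\alpha))=P_v(s\beta)\qquad(s\in\R).
\]
\end{lemma}

\begin{proof}
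Restricting $\phi$ to the subspaces of the span of the given frame, we may
assume that $\dim H=2n$. For every frame $u$ write
$c_u(s)=\phi(P_u(s\alpha))$. Fix $s\in[0,1]$ and set
\[
g_1(u)=d(c_u(0),c_u(s)),\qquad g_2(u)=d(c_u(s),c_u(1)).
\]
Since $\angle(c_u(0),c_u(1))\in C$, we have $g_1+g_2\ge a$ everywhere. By
Lemma~\ref{L:mean} and (G2),
\[
a\le\int g_1\,du+\int g_2\,du\le\|g_1\|_{L^2}+\|g_2\|_{L^2}\le sa+(1-s)a=a .
\]
Hence $\int g_1\,du=\|g_1\|_{L^2}=sa$, and the continuous function $g_1$ is
identically $sa$. This holds for all $s\in[0,1]$ and all frames, so (G2) shows
that $c_u$ satisfies \eqref{E:local}. Thus $c_u(s)=P_v(s\beta)$ for some frame
$v$, where $\beta=\angle(c_u(0),c_u(1))$. This point lies in $C$ and has norm
$a$.
\end{proof}

Two $n$-dimensional subspaces are called \emph{adjacent} if their intersection
has dimension $n-1$. Equivalently, their system of angles is $se_1$ with
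$0<s\le\pi/2$. The following is the central step of the proof. In its second
case, the reduction to a $2n$-dimensional target and the use of invariance of
domain follow \cite{Geh}.

\begin{theorem}\label{T:adj}
If $P,Q\in P_n(H)$ are adjacent, then $\angle(\phi(P),\phi(Q))=\angle(P,Q)$.
\end{theorem}

\begin{proof}
By (G1), we may again assume that $\dim H=2n$. Fix a frame $u$ and put
$\Phi(\theta)=\phi(P_u(\theta))$. It is enough to prove that
\begin{equation}\label{E:claim}
s\mapsto\Phi(se_1)\quad\text{is a geodesic of speed one.}
\end{equation}
Indeed, then $\Phi(se_1)=P_v(s\beta)$ with $|\beta|=1$. From
$\Phi(\pi e_1)=\Phi(0)$ and (G1) we get $\beta\in\Z^n$, so $\beta=\pm e_j$ for
some $j$. Hence $\angle(\Phi(0),\Phi(se_1))=se_1$ for $0\le s\le\pi/2$, as
required.

\smallskip
\emph{Case 1: some $\alpha\in C_0$ has two different coordinates.}
Let $\Omega$ be the orbit of $\alpha$ under signed permutations. It spans
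$\R^n$. By Lemma~\ref{L:geod} and (G2), for $\eta\in\R^n$ and
$\omega\in\Omega$ we have $d(\Phi(\eta),\Phi(\eta+\omega))=a<\pi/2$ and
\begin{equation}\label{E:interp}
\Phi(\eta+s\omega)=\Gamma\bigl(\Phi(\eta),\Phi(\eta+\omega);s\bigr)
\qquad(s\in\R).
\end{equation}

We first show that $\Phi$ is smooth. Choose a basis $\omega^1,\dots,\omega^n$ of
$\R^n$ from $\Omega$. Let $K_0\subset K$ be a finite dimensional subspace, of
dimension at least $2n$, which contains the ranges of the $2^n$ projections
$\Phi(\sum_j\delta_j\omega^j)$ with $\delta_j\in\{0,1\}$. By induction on
$k=0,\dots,n$, formula \eqref{E:interp} shows that for all
$\delta_{k+1},\dots,\delta_n\in\{0,1\}$ the map
\[
(s_1,\dots,s_k)\mapsto
\Phi\Bigl(\sum_{j\le k}s_j\omega^j+\sum_{j>k}\delta_j\omega^j\Bigr)
\]
is a smooth map from $\R^k$ into $P_n(K_0)$. For $k=n$ this is what we wanted.

Fix $\eta\in\R^n$. For $\zeta\in\R^n$, let $\gamma(s)=\Phi(\eta+s\zeta)$ and put
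\[
b(\zeta)=\Bigl(\|\dot\gamma(0)\|^2-|\zeta|^2,\ \frac{D\dot\gamma}{ds}(0)\Bigr).
\]
Here the norm is the Riemannian one, and the second entry is the covariant
acceleration, that is, the tangential part of $\ddot\gamma(0)$. The map $b$ is
a vector valued homogeneous quadratic polynomial in $\zeta$. By
\eqref{E:interp}, it vanishes on $\Omega$. Averaging
$b(\pm\alpha_{\tau(1)},\dots,\pm\alpha_{\tau(n)})$ over all choices of signs,
we obtain
\[
\sum_i\alpha_{\tau(i)}^2\,b(e_i)=0
\]
for every permutation $\tau$. Given $i\ne j$, choose $\tau$ with
$\alpha_{\tau(i)}\neq\alpha_{\tau(j)}$, and subtract the equation in which
$\tau(i)$ and $\tau(j)$ are interchanged. This gives $b(e_i)=b(e_j)$.
Consequently $b(e_1)=0$. As $\eta$ was arbitrary, \eqref{E:claim} follows.

\smallskip
\emph{Case 2: $C_0$ consists of the single point $(a/\sqrt n)\one$.}
By Lemma~\ref{L:geod} and (G2), for $\eta\in\R^n$ and
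$\varepsilon\in\{-1,1\}^n$ there is a frame $v$ in $K$ with
\begin{equation}\label{E:iso}
\Phi(\eta+s\varepsilon)=P_v(s\one)\qquad(s\in\R).
\end{equation}
Expanding $\theta$ in a fixed basis of sign vectors, we see that
$d(\Phi(0),\Phi(\theta))$ is at most $|\theta|$ times a constant depending only
on $n$. By (G1), $\phi$ is Lipschitz.

The map $\Phi$ is $\pi\Z^n$-periodic, and
$\frac\pi2\varepsilon-\frac\pi2\one\in\pi\Z^n$. Also,
$P_v(s\one)+P_v((s+\frac\pi2)\one)$ is the projection onto the span of $v$ for
every $s$. So \eqref{E:iso} shows that
\[
\Phi(\theta)+\Phi(\theta+\tfrac\pi2\one)=\phi(P_u(\theta))+\phi(I-P_u(\theta))
\]
is a projection of rank $2n$ which is constant in each direction $\varepsilon$.
It is therefore independent of $\theta$. By (G1), the projection
$\phi(P)+\phi(I-P)$ is independent of $P$. Identifying its range with $H$, we
may regard $\phi$ as a map of the compact connected manifold $M=P_n(H)$ into
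itself. Being continuous and injective, $\phi$ is surjective by invariance of
domain.

Let $m$ be the real dimension of $M$. By Rademacher's theorem, $\phi$ has a
differential $T=T_P$ at almost every $P$. The tangent space at $P$ can be
identified with the space of operators $X:\rng P\to\ker P$, with
$\|X\|^2=\tr X^*X$. The initial velocities of the geodesics $P_u(s\one)$ with
$P_u(0)=P$ are exactly the unitary operators $X$. Thus \eqref{E:iso} gives
$\|TX\|^2=n$ for every unitary $X$.

Average this equality over a Haar distributed unitary matrix $X$ (orthogonal,
in the real case). The distribution of $X$ is invariant under permutations and
sign changes of rows and of columns, and in the complex case under
multiplication by $i$. Hence the $m$ real coordinates of $X$ are centred and
uncorrelated, each with variance $n/m$. We obtain $\tr T^*T=m$.

By the inequality of arithmetic and geometric means, $|\det T|\le1$, with
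equality only when $T$ is an isometry. Since $\phi$ is a Lipschitz bijection,
the area formula gives $\int_M|\det T_P|\,dP=\operatorname{vol}M$. So $T_P$ is
an isometry for almost every $P$, and the Lipschitz map $\phi$ is therefore
nonexpansive for $d$. A nonexpansive surjection of a compact metric space onto
itself is an isometry \cite[Theorem 1.6.15]{BBI}. Thus $s\mapsto\Phi(se_1)$
satisfies \eqref{E:local} with speed one, and \eqref{E:claim} follows.
\end{proof}

For $n=1$, Theorem~\ref{T:adj} and Wigner's theorem already give (i). In the
next three lemmas we assume that $n>1$, and we work with subspaces. We use the
method of stars and tops, which goes back to Chow \cite{Chow} and was applied
to nonsurjective Wigner-type theorems by Pankov \cite{Pan}. The difference here
is that $\phi$ need not preserve orthogonality, and may send nonadjacent
subspaces to adjacent ones.

For subspaces $D\subset B$, the \emph{interval} $[D,B]$ is the set of
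$n$-dimensional subspaces $X$ with $D\subset X\subset B$. Any two members of an
interval are joined inside it by a chain of successively adjacent subspaces. If
$\dim A=n-1$ and $\dim B=n+1$, we call $[A,H]$ a \emph{star} and $[0,B]$ a
\emph{top}. If $A\subset B$, these two are \emph{incident}, and their
intersection $[A,B]$ is a \emph{line}. Stars and tops are called
\emph{cliques}. We recall some elementary facts.

\begin{itemize}
\item Every set of pairwise adjacent subspaces lies in a clique. Two distinct
cliques with more than one common member are an incident star and top. Any two
cliques are joined by a chain of successively incident cliques.

\item The maps $X\mapsto X\ominus A$ and $X\mapsto B\ominus X$ identify a star
with $P_1(H\ominus A)$ and a top with $P_1(B)$. They preserve angles, and the
lines in a clique correspond to projective lines. Both $H\ominus A$ and $B$
have dimension at least $n+1\ge3$.

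\item If $Y$ does not belong to a clique, then the members of the clique
adjacent to $Y$ lie in one line. If there are any, this line is $[A,A+Y]$ for a
star and $[Y\cap B,B]$ for a top.
\end{itemize}

\begin{lemma}\label{L:three}
Either $\phi$ has the form {\rm(i)} or {\rm(ii)}, or the whole range of $\phi$
lies in one star.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:adj}, each clique $\cC$ is mapped into a clique $\cC'$, with
angles preserved. By Wigner's theorem, this restriction is induced by a linear
or conjugate-linear isometry between the associated Hilbert spaces. Hence
$\phi$ maps lines onto lines, and $\phi(\cC)$ is not contained in a line. In
particular, $\cC'$ is unique.

Suppose first that some incident star and top are mapped into the same clique
$\cD$. Call $X$ \emph{good} if it belongs to a star $[A,H]$ and a top $[0,B]$
which are both mapped into $\cD$. By assumption, good subspaces exist. Let $X$
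be good and let $Y$ be adjacent to $X$. We claim that $\phi(Y)\in\cD$. This is
clear if $A\subset Y$ or $Y\subset B$. Otherwise $Y$ is adjacent to every member
of the two distinct lines
\[
[A,X+Y]\subset[A,H],\qquad[X\cap Y,B]\subset[0,B].
\]
Since $\phi$ is injective, their images are two distinct lines in $\cD$. All
members of these lines are adjacent to $\phi(Y)$, so $\phi(Y)\in\cD$ by the
third fact above.

It follows that every clique containing $X$ is mapped into $\cD$. Each $Y$
adjacent to $X$ lies in a star and a top containing $X$, so it is good too.
Thus all subspaces are good, and the range of $\phi$ lies in $\cD$. If $\cD$
were a top, then by comparing dimensions we would find that every star is
mapped onto $\cD$. This contradicts injectivity, so $\cD$ is a star.

Now suppose that $\cC_1'\neq\cC_2'$ whenever $\cC_1,\cC_2$ are incident. The
cliques $\cC_1',\cC_2'$ share a line, so one is a star and the other a top.
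Moving along chains of incident cliques, we see that $\cC\mapsto\cC'$ either
preserves the kind of every clique or changes the kind of every clique. In the
second case a star is mapped into a top, so $\dim H-n+1\le n+1$, that is,
$\dim H=2n$. Orthocomplementation then preserves angles and interchanges stars
and tops. Hence $X\mapsto\phi(X^\perp)$ falls under the first case. It remains
to show that the first case leads to (i).

For each top $[0,B]$, Wigner's theorem gives a linear or conjugate-linear
isometry $U_B:B\to K$ with $\phi(X)=U_BX$ for $X\in[0,B]$. Let $A\subset B$ have
dimension $n-1$, and let $[A,H]'=[A',K]$. Then
\[
U_BA=\bigcap_{X\in[A,B]}\phi(X)=A',
\]
which does not depend on $B$. So if $X=B_1\cap B_2$ has dimension $n$, then
$U_{B_1}$ and $U_{B_2}$ give the same image to every hyperplane of $X$. Taking
intersections, they give the same image to every one-dimensional subspace of
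$X$.

Let $D\subset H$ be one-dimensional. Any two $(n+1)$-dimensional subspaces
containing $D$ are joined by a chain of such subspaces in which consecutive
terms meet in dimension $n$. Hence $\phi_1(D)=U_BD$ does not depend on the
choice of $B\supset D$. The map $\phi_1:P_1(H)\to P_1(K)$ preserves angles,
because any two of its arguments lie in a common $B$. It is therefore induced
by a linear or conjugate-linear isometry $V$. Since $\phi(X)$ is spanned by the
$\phi_1(D)$ with $D\subset X$, we get $\phi(X)=VX$.
\end{proof}

Assume now that the range of $\phi$ lies in a star. Then
\begin{equation}\label{E:star}
\phi(P)=R+\psi(P),\qquad R\in P_{n-1}(K),\quad\psi:P_n(H)\to P_1(\ker R).
\end{equation}
By Theorem~\ref{T:adj}, if $X,Y$ are adjacent, the angle between $\psi(X)$ and
$\psi(Y)$ is the nonzero principal angle between $X$ and $Y$. We first
linearize $\psi$.

\begin{lemma}\label{L:lift}
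There is a linear or conjugate-linear map $W$ from the linear span of the
decomposable vectors of $\wedge^nH$ into $\ker R$ such that
\[
W\xi\in\psi(X),\qquad\|W\xi\|=\|\xi\|\qquad(X\in P_n(H),\ \xi\in\wedge^nX).
\]
\end{lemma}

\begin{proof}
For an interval $\cI$, put $\widehat\cI=\bigcup_{X\in\cI}\wedge^nX$. If $\cI$ is
a line or a clique, then $\widehat\cI$ is a closed linear subspace of
$\wedge^nH$, and $X\mapsto\wedge^nX$ is an angle preserving bijection of $\cI$
onto $P_1(\widehat\cI)$. So on each clique $\cC$ the map $\psi$ is induced by a
linear or conjugate-linear isometry $\widehat\cC\to\ker R$. In the complex
case, a linear and a conjugate-linear isometry cannot induce the same map on a
projective line. Since incident cliques share a line, all these isometries are
of the same kind. After composing $\psi$ with a conjugation of $\ker R$ if
necessary, we may assume that they are all linear.

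A \emph{lift} on a nonempty interval $\cI$ is a map $w:\widehat\cI\to\ker R$
which restricts to a linear isometry $\wedge^nX\to\psi(X)$ for each $X\in\cI$,
and which is linear on $\widehat\ell$ for each line $\ell\subset\cI$. We have
just seen that every clique has a lift. Two lifts on the same interval differ
by a constant factor of modulus one. Indeed, this is true on a line, and any two
members of an interval are joined by a chain of lines inside it.

We prove by downward induction on $\dim D\le n-1$ that $[D,H]$ has a lift. For
$\dim D=n-1$ the interval is a star. Let $\dim D\le n-2$. For $x\in H\setminus D$
let $D_x$ be the span of $D$ and $x$, and choose a lift $w_x$ on $[D_x,H]$. On
the nonempty interval $[D_x+D_y,H]$ we have $w_x=c(x,y)w_y$ with $|c(x,y)|=1$.

Given $x,y,z\notin D$, choose an $(n+1)$-dimensional subspace $B$ containing
$D_x+D_y+D_z$, and a lift $w_B$ on $[0,B]$. For $t=x,y,z$ we have
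$w_t=\lambda_tw_B$ on $[D_t,B]$, with a scalar $\lambda_t$. Comparison on the
nonempty interval $[D_x+D_y,B]$ gives $c(x,y)=\lambda_x/\lambda_y$, and likewise
for the other pairs. Hence
\[
c(z,x)c(x,y)=c(z,y).
\]
For a fixed $z$, the lifts $c(z,x)w_x$ therefore agree wherever two of them are
defined. Every member and every line of $[D,H]$ lies in some $[D_x,H]$. So
these lifts together define a lift on $[D,H]$, which completes the induction.

Let $w$ be a lift on $[0,H]$. The map
$(x_1,\dots,x_n)\mapsto w(x_1\wedge\dots\wedge x_n)$ is alternating. It is linear
in each variable, because $w$ is linear on $\widehat\cC$ for every star $\cC$.
The universal property of the exterior power gives the required map $W$.
\end{proof}

Over the reals, a linear map can preserve the norms of all decomposable vectors
without being an isometry, because of the Pl\"ucker relations. For this reason
the next proof uses \eqref{E:f} once more.

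\begin{lemma}\label{L:isom}
The map $W$ of Lemma~\ref{L:lift} is an isometry.
\end{lemma}

\begin{proof}
In the complex case we may again assume that $W$ is linear. The expression
\[
\la W(x_1\wedge\dots\wedge x_n),W(y_1\wedge\dots\wedge y_n)\ra
-\la x_1\wedge\dots\wedge x_n,y_1\wedge\dots\wedge y_n\ra
\]
is sesquilinear in each pair $(x_i,y_i)$, and it vanishes when $x_i=y_i$ for all
$i$. Polarizing in one pair after another shows that it vanishes identically.

In the real case, fix a frame $u=(x_1,\dots,x_n,y_1,\dots,y_n)$ and put
\[
\xi(\theta)=\bigwedge_{i=1}^n(\cos\theta_i\,x_i+\sin\theta_i\,y_i),\qquad
\kappa(\theta)=\la W\xi(\theta),W\xi(0)\ra .
\]
Write $h(r)=f(re_1)$ for $0\le r\le\pi/2$. By \eqref{E:f} and \eqref{E:star},
\begin{equation}\label{E:h}
h(\arccos|\kappa(\theta)|)=f\bigl(\angle(P_u(0),P_u(\theta))\bigr).
\end{equation}

We claim that $\kappa$ is even in each variable. Suppose that $\theta'$ arises
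from $\theta$ by sign changes and that $\kappa(\theta')\ne\kappa(\theta)$. The
functions $\kappa(s\theta)$ and $\kappa(s\theta')$ of $s$ are real analytic and
not identical, and both equal $1$ at $s=0$. Interchanging $\theta$ and
$\theta'$ if necessary, we find $s_0>0$ such that
\[
r_1(s):=\arccos\kappa(s\theta)<r_2(s):=\arccos\kappa(s\theta')<\pi/2
\qquad(0<s\le s_0).
\]
By \eqref{E:h} and (G1), we have $h(r_1(s))=h(r_2(s))$ for these $s$. Let
\[
Z=\{r\in[0,r_2(s_0)]:h(r)=h(r_2(s_0))\},\qquad z=\inf Z .
\]
Since $f$ is separating, $z>0$. By the intermediate value theorem, there are
$s_j\in(0,s_0]$, $j\ge1$, with $r_2(s_j)\in Z$ and $r_2(s_j)\to z$. We may
assume that $s_j\to s$. Then $r_2(s)=z$, so $s>0$. But $r_1(s_j)\in Z$ and
$r_1(s_j)\to r_1(s)<z$. This contradiction proves the claim.

By the linearity of $W$, the function $\kappa$ is a linear combination of the
$2^n$ products whose $i$th factor is $\cos\theta_i$ or $\sin\theta_i$. Since it
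is even in each variable and $\kappa(0)=1$, we get
\[
\kappa(\theta)=\prod_i\cos\theta_i=\la\xi(\theta),\xi(0)\ra .
\]
By (G1), any two decomposable vectors are scalar multiples of $\xi(0)$ and
$\xi(\theta)$ for suitable $u$ and $\theta$. Hence $W$ preserves inner products.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\dim H\ge2n$. The case $n=1$ was settled after Theorem~\ref{T:adj}. For
$n>1$, Lemma~\ref{L:three} gives (i), (ii) or \eqref{E:star}. In the last case,
Lemmas~\ref{L:lift} and~\ref{L:isom} show that $W$ extends to a linear or
conjugate-linear isometry $\wedge^nH\to\ker R$ with $\psi(P)=W(\wedge^nP)W^*$.
A map of this form sends a pair with angles $\theta$ to a pair with angles
$(\arccos\prod_i\cos\theta_i)e_1$. So it satisfies \eqref{E:f} if and only if
$f(\theta)$ depends only on $\prod_i\cos\theta_i$. This proves (iii) and its
converse. The maps in (i) and (ii) preserve all principal angles.

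Now let $K=H$ and $n\le\dim H<2n$. The case $\dim H=n$ is trivial. Otherwise put
$k=\dim H-n$, so that $1\le k<n$ and $\dim H>2k$. The pairs $P,Q$ and $I-P,I-Q$
have the same nonzero principal angles. Hence the map $P\mapsto I-\phi(I-P)$ on
$P_k(H)$ preserves the separating function
$f(\theta_1,\dots,\theta_k,0,\dots,0)$, and the part already proved applies to
it. Alternative (ii) is excluded because $\dim H\ne2k$. Alternative (iii) would
require $k>1$ and $\binom{\dim H}{k}+k-1\le\dim H$, which is impossible. So this
map has the form (i). Here $V$ is surjective, and therefore $\phi(P)=VPV^*$ as
well.
\end{proof}

\begin{proof}[Proof of the Corollary]
The function $f$ is separating, so we only have to exclude (iii). In that case
$n>1$, and $f(se_1+se_2)=f(re_1)$ whenever $r,s\in(0,\pi/2]$ and
$\cos r=\cos^2s$. By homogeneity, $\sin r/\sin s$ or $r/s$, according to the
form of $f$, would be independent of $s$. But both quotients equal $1$ at
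$s=\pi/2$ and tend to $\sqrt2$ as $s\to0$. Finally, a unitarily invariant norm
of $P-Q$ is a symmetric gauge function of its singular values, so it has the
form $g(\sin\theta_1,\dots,\sin\theta_n)$.
\end{proof}

We next give the two examples announced in the introduction. Let $\dim H=2n$
and $f(\theta)=\sum_i\sin^22\theta_i$. This function is smooth and has a strict
local minimum at $0$, but it is not separating. Replacing $P$ by $I-P$ replaces
the angles $\theta_i$ between $P$ and $Q$ by $\pi/2-\theta_i$. So every map with
$\phi(P)\in\{P,I-P\}$ satisfies \eqref{E:f}, however the choices are made.

For the second example, let $n<\dim H<2n$ and let $L$ be an infinite
dimensional Hilbert space. If $\chi:P_n(H)\to P_{2n-\dim H}(L)$ is any map which
is nonexpansive in the operator norm, then $P\mapsto(I-P)\oplus\chi(P)$ is an
operator norm isometry from $P_n(H)$ into $P_n(H\oplus L)$. It need not even be
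differentiable. Thus the condition $\dim H\ge2n$ is needed when $K$ is
arbitrary.

Finally, we consider the set $P_\infty(H)$ of projections of infinite rank.
Following \cite{Mol1}, a map $\phi$ of this set into itself is said to preserve
principal angles if $\phi(Q)\phi(P)\phi(Q)$ is unitarily equivalent to $QPQ$ for
all $P,Q$. Moln\'ar proved that a surjective map of this kind is induced by a
unitary or antiunitary operator. (For surjective operator norm isometries on
projections of infinite rank and corank, see \cite{GS2}.) The next proposition
shows what remains without surjectivity. The first step of its proof, the
passage to complements and traces, is taken from \cite{Mol1}.

\begin{proposition}\label{P:inf}
Let $H$ be infinite dimensional, and let $\phi:P_\infty(H)\to P_\infty(H)$
preserve principal angles. Then there is a linear or conjugate-linear isometry
$V$ on $H$ such that
\[
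\phi(P)=VPV^*+E(P)\qquad(P\in P_\infty(H)),
\]
where each $E(P)$ is a projection with $E(P)\le I-VV^*$. If the range of $\phi$
contains all projections of corank one, then $V$ is surjective and $E=0$.
\end{proposition}

\begin{proof}
Taking $Q=P$, we see that $\phi$ preserves corank. So $\phi(I)=I$, and
$\phi(I-p)=I-\psi(p)$ for a map $\psi:P_1(H)\to P_1(H)$. For $p,q\in P_1(H)$,
the finite rank operator $I-(I-q)(I-p)(I-q)$ has trace $2-\tr pq$. Hence $\psi$
preserves $\tr pq$, and Wigner's theorem gives $\psi(p)=VpV^*$.

Let $P\in P_\infty(H)$, $P\ne I$, and let $p$ be the projection onto a unit
vector $x$. The spectrum of $P(I-p)P$ meets $(0,1)$ in the set
$\{1-\|Px\|^2\}\cap(0,1)$. Comparing with $\phi(P)(I-VpV^*)\phi(P)$, we obtain
$\|\phi(P)Vx\|=\|Px\|$ whenever $0<\|Px\|<1$. Such vectors are dense in the unit
sphere, so the equality holds for all $x$. Thus $\phi(P)$ is the identity on
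$V(\rng P)$ and zero on $V(\ker P)$, which gives the stated form. If every
projection of corank one is a value of $\phi$, then $\psi$ is surjective, and
hence so is $V$.
\end{proof}

The term $E(P)$ can really occur. Let $H$ be separable and let $V$ be a
nonsurjective linear isometry on $H$. Put $E(P)=I-VV^*$ if $P$ has finite
corank, and $E(P)=0$ otherwise. If both $P$ and $Q$ have finite corank, then
$\phi(Q)\phi(P)\phi(Q)$ is unitarily equivalent to $QPQ\oplus I$, and $1$ is
already an eigenvalue of $QPQ$ of infinite multiplicity. In all other cases it
is unitarily equivalent to $QPQ\oplus0$, and $QPQ$ already has an infinite
dimensional kernel. So $\phi$ preserves principal angles. It fixes $I$ and is
not surjective, so it is not induced by any linear or conjugate-linear isometry.

\end{document}
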